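\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Exact zero-temperature coherence length of a particle in Nyquist noise.}
In their Reply~\cite{GZR} to Aleiner, Altshuler and Gershenzon~\cite{AAG},
Golubev and Zaikin (GZ) argued that the path integral for an electron in the
fluctuating field of a disordered metal must not be expanded in the interaction.
Kept whole, it should give a coherence length that is finite at $T=0$ and depends
on the high-frequency cutoff. Their evaluation was quasiclassical~\cite{GZ1}, and
the exact solution they offered in support was that of the linear
Caldeira-Leggett model. For a Fermi sea the quasiclassical step has since been
criticized for omitting recoil and Pauli blocking~\cite{EH,vD}.
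Guinea~\cite{Gui} proposed a test that does not depend on this step or on a
choice of basis: put one particle on a ring, and ask how the Aharonov-Bohm
response of the ground state decays with the size of the ring. Here we find this
decay rate rigorously for the quasi-one-dimensional noise spectrum of
Ref.~\cite{GZR}, and for a general Ohmic environment at strong coupling.

Let the particle have angle $\theta$ and moment of inertia $M$, and put
$\hbar=1$. Once the environment is integrated out, closed paths in imaginary time
have the action~\cite{Gui,GHZ,HL}
\begin{equation}
S=\frac M2\int_0^{1/T}\!\dot\theta^2dt+\sum_{n\ge1}a_n\!\!
\iint\limits_{0<s<t<1/T}\!\! J_T(t-s)\,[1-\cos n(\theta_t-\theta_s)]\,ds\,dt ,
\qquad a_n\ge0 .
\label{S}
\end{equation}
Here $J_T(t)=\sum_jJ(t+j/T)$ and $J(t)=(|t|+1/\omega_c)^{-2}$. A flux $\Phi$,
measured in flux quanta, gives a path with winding number $m$ the phase
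$e^{2\pi im\Phi}$. The flux-dependent free energy is $E_C^*\Phi^2+\dots$, where
$E_C^*=2\pi^2T\av{m^2}$ and we take $T\to0$. Without the environment $E_C^*$
equals $E_C=1/2M$. We write $A=\sum a_n$ and $\eta=\sum n^2a_n$.

{\it Theorem. Let $A\to\infty$ in such a way that
(i) $a_n/A\to k_n$ for every $n$, with $k_1>0$;
(ii) $n^2a_n\le C_0A$ and $\eta\le A^{C_0}$ for some constant $C_0$;
(iii) $\omega_cM/A\to\infty$. Then}
\begin{equation}
\ln (E_C/E_C^*)=(1+o(1))\,\pi^2\sum_n a_n .
\label{main}
\end{equation}
{\it This holds for both the upper and the lower limit of $E_C^*$ as $T\to0$.}

For the Nyquist noise of a wire with one-dimensional conductivity $\sigma_1$,
closed into a ring of length $L$, the conditions hold as $L\to\infty$ at
{\it any} fixed coupling (Appendix D). The result is
\begin{equation}
E_C^*=E_C\,e^{-(1+o(1))L/L_0},\qquad L_0=\frac{12\,\hbar\sigma_1}{\pi e^2},
\qquad\text{that is,}\qquad \frac L{L_0}=\frac{\pi^2}6\,\frac{L/\sigma_1}{h/e^2}.
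\label{wire}
\end{equation}
Thus the full path integral does generate a finite length at $T=0$. This length,
however, depends on neither the cutoffs nor the mass. It is the length at which
the resistance of the wire reaches $6/\pi^2$ resistance quanta, and it is
parametrically longer than the GZ length, which is of order $\sqrt{L_0l}$ for
mean free path $l$.

For a single harmonic the exponent $\pi^2a_1$ is familiar from the
single-electron box, where it follows from instantons~\cite{PZ}, the
renormalization group~\cite{Kos}, and a conjectured exact solution~\cite{LZ}.
With several harmonics the existing answers disagree. Golubev, Herrero and
Zaikin~\cite{GHZ} identified the exponent with the instanton action
$\pi^2\sum na_n$, a conclusion that was disputed numerically at weak
coupling~\cite{KH}. The closest earlier work is the variational theory of
Horovitz and Le Doussal~\cite{HL}, in which each harmonic is reduced by its own
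Debye-Waller factor, as it is below. They did not integrate their equation for a
general kernel. An expansion near the cutoff gave them the exponent
$\pi^2\eta^2/\sum n^4a_n$. Since
\[
\eta^2\Big/\sum n^4a_n\;<\;\sum a_n\;<\;\sum na_n
\]
whenever more than one harmonic is present, Eq.~(\ref{main}) shows that neither
estimate is the strong-coupling exponent in general. The rigorous result for such
actions known to us~\cite{SZ} concerns the tail of the correlation function and
does not determine $E_C^*$.

The mechanism is geometric. The harmonics embed the ring as a closed curve on a
sphere of squared radius $A$. Averaging the path over a time $y$ shrinks this
curve, and its squared radius falls to $A-\pi^{-2}\ln y$ whatever its shape. This
is the one-loop mean curvature flow of boundary field theory~\cite{Leigh}. The
curve disappears at $y=e^{\pi^2A}$, and phase slips of that duration cost almost
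no action. The flow alone does not determine $E_C^*$, because shorter slips,
though exponentially rare, have exponentially many places to occur. We show that
a slip of duration $y$ always costs at least $\pi^2A-\ln y$, to leading order, so
that no scale contributes more than the last one. Appendix A contains the exact
inequalities that we need. The lower and upper bounds on $E_C^*$ are proved in
Appendices B and C.

The scope of the result should be kept in mind. It concerns one distinguishable
particle without static disorder, so it does not determine the weak localization
correction of a Fermi sea. Nor does it give the prefactor in Eq.~(\ref{main}), or
the large-ring limit at fixed coupling for two- and three-dimensional
environments.

\appendix

\section{}

In this Appendix we find how the path changes when it is averaged over longer and
longer times. We choose the unit of time so that $M=A$. Then (iii) says that
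$\omega_c\to\infty$, and the theorem says that $\ln E_C^*=-\pi^2A+o(A)$. Positive
constants $C,c$ do not depend on $A$ or $T$, but may depend on parameters that
are held fixed as $A\to\infty$.

\medskip
{\it 1. Gaussian domination.} Let $\phi(t)$ have the complex entries
$\phi_n=\sqrt{a_n/A}\,e^{in\theta_t}$. We regard it as a unit vector with real
components $\phi^a$. The action is quadratic in $\phi$,
\begin{equation}
S=\frac A2\int\frac{d\omega}{2\pi}W(\omega)|\phi_\omega|^2,\qquad
W(\omega)=\frac M\eta\,\omega^2+2\int_0^\infty(1-\cos\omega t)J(t)\,dt ,
\label{quad}
\end{equation}
with a Matsubara sum at $T>0$. The second term of $W$ increases with $|\omega|$
and equals $(1-o(1))\pi|\omega|$ for $|\omega|\le\sqrt{\omega_c}$. If there are
finitely many harmonics with fixed ratios $a_n/A$, then $M/\eta$ is constant, and
\begin{equation}
W(\omega)\ge(1-o(1))\pi|\omega|+c\,\omega^2\qquad\text{for all }\omega .
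\label{W}
\end{equation}

We use the following theorem~\cite{FILS}. Consider vector spins on an even
periodic chain, with any compactly supported single-site measure and the energy
$\frac12\sum_{i<j}J_{ij}|\phi_i-\phi_j|^2$. Let $J$ be a periodized completely
monotone sequence plus a positive nearest-neighbor term. Then the measure is
reflection positive, and for $\sum f_i=0$ the average of
$\exp\sum f_i\cdot\phi_i$ does not exceed its value for unconstrained Gaussian
spins. Our $J(t)$ is completely monotone, and the kinetic term is a limit of
nearest-neighbor couplings. Both properties therefore hold for (\ref{S}), which
is a limit of discretizations in time and truncations in $n$.

Let $Q\ge0$ be a quadratic form in finitely many components of $\phi$ that is
insensitive to constant shifts. For the unconstrained Gaussian field with action
(\ref{quad}) we have $Q=\sum q_i\xi_i^2$, with independent standard normal
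$\xi_i$. Put $\tr Q=\sum q_i$ and $\|Q\|=\max q_i=\sup Q/2S$. A
Hubbard-Stratonovich transformation gives, for the true measure,
\begin{equation}
\av{e^{\kappa Q}}\le\prod_i(1-2\kappa q_i)^{-1/2}
\le\exp\frac{\kappa\,\tr Q}{1-2\kappa\|Q\|},\qquad 0\le2\kappa\|Q\|<1 .
\label{GD}
\end{equation}

Take a sequence $T\to0$ along which $T\av{m^2}$ tends to its upper or lower
limit. The $\omega^2$ term in $W$ gives Gaussian bounds on the increments of
$e^{i\theta}$. Along a subsequence the laws therefore converge to a stationary,
rotation invariant and reflection positive law. Averages refer to this limit
unless $T>0$ is specified. By reflection positivity, the functions
\[
c_n(t)=\av{\cos n(\theta_t-\theta_0)},\qquad g(t)=\sum_nn^2a_nc_n(t)\le\eta
\]
are nonnegative and nonincreasing for $t\ge0$.

We shall integrate by parts along shifts $\theta\to\theta+\epsilon h$. This is
done at $T>0$, with smooth $h$ that is constant outside a bounded interval. The
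resulting inequalities contain only bounded continuous functionals. They pass to
$T=0$, and then by approximation to the other shifts used below.

\medskip
{\it 2. Averaging over time.} For $z=x+iy$, $y>0$, let
\[
P_z(t)=\frac y{\pi|t-z|^2},\qquad h_z(t)=\frac{t-z}{t-\bar z},\qquad
\phi(z)=\int P_z\,\phi\,dt,\qquad Z_n(z)=\int P_z\,e^{in\theta}dt .
\]
The function $\phi(z)$ is harmonic. By (ii) its values lie in a fixed compact set
${\cal K}\subset\ell^2$. The map $h_z$ takes the time axis to the unit circle and
$P_zdt$ to the uniform measure. Hence $\hat f_j=\int P_zh_z^{-j}f\,dt$ are the
Fourier coefficients of a function $f$ on that circle. The identity
\begin{equation}
|h_z(t)-h_z(s)|^2=4\pi^2(t-s)^2P_z(t)P_z(s)
\label{mob}
\end{equation}
shows that the energy
\begin{equation}
{\cal E}(f)=\sum_j|j|\,|\hat f_j|^2=\frac1{4\pi^2}\iint\frac{|f(t)-f(s)|^2}{(t-s)^2}
\,ds\,dt=\int\frac{d\omega}{4\pi^2}\,|\omega|\,|f_\omega|^2
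\label{E}
\end{equation}
does not depend on $z$. For $W=\pi|\omega|$ the action is
$\pi^2A\,{\cal E}(\phi)$. Define
\[
X(z)=\sqrt{2\pi^2A}\;\hat\phi_1,\qquad
\Xi^{ab}(z)=\mathrm{Re}\,X^a\bar X^b=2\pi^2A\,y^2\,\nabla\phi^a\!\cdot\!\nabla\phi^b .
\]
For the unconstrained Gaussian field and $y\ge1$, the mean of $\Xi$ is at most
$1+o(1)$ times the unit matrix. Finally, let $v_n=in\phi_n$ be the velocity of
$\phi$ under rotation of the ring, let $v_{>N}$ be its part with $n>N$, and put
$y(\tau)=e^{\pi^2A\tau}$.

\medskip
{\it 3. High harmonics.} For the wire $\eta/A$ diverges, and we need the
following estimate.

{\it Lemma 1. For $0<\tau_0\le\tau\le1$ we have
$\av{|v_{>N}(iy(\tau))|^2}\le C(\tau_0)N^{-1/2}+o(1)$.}

{\it Proof.} Let $f$ be a smooth periodic function of $\theta_t-\theta_0$, and
let $h$ be real with $h(t)-h(0)=1$. Integration by parts and the Schwarz
inequality give $\av{f'}^2\le\av{f^2}\av{\partial_h^2S}$, as in Mermin's
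argument~\cite{Mer}. Since $g$ is nonincreasing, for any $b>0$
\[
\av{\partial_h^2S}\le\int\frac{d\omega}{2\pi}|h_\omega|^2
\big[(M+\eta b)\omega^2+\pi(1+g(b))|\omega|\big].
\]
The minimum of the right side over $h$ is the inverse of
$\int(d\omega/\pi)(1-\cos\omega t)/[\dots]$. Take $b=\sqrt t$, and take
$t\ge A^{C_1}$ with $C_1$ so large that $M+\eta b\le t^{3/4}$. We obtain
\begin{equation}
\av{f'}^2\le I(t)\av{f^2},\qquad I(t)=C\,\frac{1+g(\sqrt t)}{\ln t}.
\label{fisher}
\end{equation}
The partial sums of $\sum n^{-1}\sin n\theta$ are bounded by 2. Using them as $f$
gives $\sum_nc_n(t)\le2\sqrt{I(t)}$, so that $g(t)\le2C_0A\sqrt{I(t)}$ by (ii).
For $\beta(t)=A^{-2}(1+g(t))\ln t$ this means
\[
\beta(t)\le C\big(1+\beta(\sqrt t)^{1/2}\big),\qquad A^{C_1}\le t\le y(1).
\]
We also have $\beta\le A^C$. If $\ln t\ge cA$, we can iterate $k$ times with
$2^k\ge c'A/\ln A$, and we find $\beta(t)\le C(1+A^{C2^{-k}})\le C'$. Hence
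$I(t)\le C(\tau_0)$ at $t=\sqrt{y(\tau)}$.

The density of $\theta_t-\theta_0$ with respect to $d\theta/2\pi$ is at most
$1+2\sum c_n\le1+4\sqrt I$. Using partial sums of
$\sum_{n>N}n^{-1}\sin n\theta$ in (\ref{fisher}), we get
$\sum_{n>N}c_n(t)\le C(\tau_0)N^{-1/2}$. The lemma now follows from (ii) and
\begin{equation}
\tfrac14c_n(y)\le\av{|Z_n(iy)|^2}=\int P_{2iy}(t)\,c_n(t)\,dt
\le c_n(\sqrt y)+y^{-1/2}.\qquad\Box
\label{Zc}
\end{equation}

\medskip
{\it 4. Evolution with the scale.} Fix $\varepsilon>0$. Let $\tau_1\le1$,
$Y\ge e^{\varepsilon A}y(\tau_1)$ and $w(x)=w_0(x/Y)/Y$, where $w_0$ is a smooth
probability density supported in $[-2,2]$ and positive on $[-1,1]$. We treat two
cases together.
\begin{enumerate}
\item[(I)] The general model, with $\tau_1=1$ and $\av\cdot'=\av\cdot$.
\item[(II)] Finitely many harmonics with fixed $a_n/A=k_n$. Here $\av\cdot'$ is
the average reweighted by $e^{\lambda F}$, where
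\begin{equation}
F=\int w(x)\,u\big(\phi(x+iy(\tau_1))\big)\,dx,\qquad0\le\lambda\le A^2 .
\label{F}
\end{equation}
The function $u\ge0$ is rotation invariant, with uniformly bounded values and
derivatives. The parameters $\tau_1,Y,\lambda$ may depend on $A$, and we pass to
a subsequence along which $\tau_1$ converges.
\end{enumerate}
The density of $\av\cdot'$ with respect to $\av\cdot$ is at most $e^{CA^2}$. We
write $[G]_\tau=\int w(x)\av{G(x+iy(\tau))}'dx$. Test functions of $\phi$ are
smooth and depend on finitely many components, and matrix inequalities refer to
every finite block.

{\it Lemma 2. Along a subsequence there are probability measures $\nu_\tau$ on
$\cal K$ and matrices $\Xi(\tau,\phi)$ such that $[f]_\tau\to\int f\,d\nu_\tau$,
uniformly in $0\le\tau\le\tau_1$, for every test function $f(\tau,\phi)$.
Moreover, with $\Xi:D^2f=\sum\Xi^{ab}\partial_a\partial_bf$,}
\begin{equation}
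\frac d{d\tau}\int f\,d\nu_\tau=\int\Big(\partial_\tau f-\frac12\,\Xi:D^2f\Big)d\nu_\tau ,
\qquad \frac{v\otimes v}{|v|^2}\le\Xi\le1 .
\label{flow}
\end{equation}
{\it The inequalities hold almost everywhere, with the left side read as zero at
$v=0$.}

{\it Proof.} We proceed in three steps. The first uses an entropy estimate of the
kind familiar from hydrodynamic limits~\cite{GPV}.

(a) Keep finitely many components and let $1\le y\le A^2y(\tau_1)$. Cut the
support of $w$ into intervals of length $By$, with $B=A^{1/4}$. Let $\Xi_b$ be
the average of $\Xi(x+iy)$ over interval $b$, and let $w_b$ be $By$ times the
maximum of $w$ there. Choose each $e_b$ from a finite set consisting of $0$ and a
$\delta$-net of unit vectors. The form $Q_e=\sum_bw_b\,e_b\cdot\Xi_be_b$ obeys
\[
\tr Q_e\le(1+o(1))\sum_bw_b|e_b|^2,\qquad\|Q_e\|\le Cy/Y .
\]
Apply (\ref{GD}) with $\kappa=\delta Y/y$ and sum over the at most
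$\exp(C_\delta Y/By)$ choices of $e$. Jensen's inequality gives
\[
\Big\langle\max_e\Big(Q_e-(1+C\delta)\sum_bw_b|e_b|^2\Big)\Big\rangle'
\le\frac{CA^2+C_\delta Y/By}{\kappa}\to0 .
\]
Since $\delta$ is arbitrary, it follows that, uniformly in $y$,
\begin{equation}
\sum_bw_b\big\langle(\|\Xi_b\|-1)_+\big\rangle'\to0 ,
\label{block}
\end{equation}
where $\|\Xi_b\|$ is the largest eigenvalue. In particular the averages of $\Xi$
are bounded. Intervals with $\|\Xi_b\|>2$ contribute nothing to them in the
limit. On every other interval $\phi$ varies by $O(B/\sqrt A)=o(1)$.

(b) For $f=f(\phi)$ put $G(\ell)=\int w\,\av{f(\phi(x+ie^\ell))}'dx$. Because
$\phi$ is harmonic,
\[
G''-G'=R(\ell)\equiv\frac1{2\pi^2A}\int w\,\av{\Xi:D^2f}'dx
-e^{2\ell}\int w''\av f'dx .
\]
The last term is exponentially small in $A$, and $R=O(1/A)$ by (a). Also
$|G'|\le C$, because $y|\nabla\phi|\le1$. Therefore
\[
G'(\ell)=-\int_0^{2\ln A}e^{-r}R(\ell+r)\,dr+O(A^{-2}).
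\]
Thus $[f]_\tau$ is Lipschitz in $\tau$, uniformly in $A$, and
$[f]_{\tau'}-[f]_\tau=-\frac12\int_\tau^{\tau'}[\Xi:D^2f]\,d\tau+o(1)$. A
diagonal subsequence gives $\nu_\tau$, together with a weak limit of the
matrix-valued measures $f\mapsto\int[f\,\Xi]_\tau d\tau$. By (a) this limit has a
density $0\le\Xi\le1$ with respect to $d\tau\,d\nu_\tau$. This proves the
equation in (\ref{flow}) and the upper inequality.

(c) Let $z=x+iy(\tau)$ with $\tau_0\le\tau\le\tau_1$ and $\tau_0>0$. Let $\cal D$
be $(2\pi^2A)^{-1/2}$ times the derivative along the complex shift $h_z$, and let
$\bar{\cal D}$ be its conjugate. Since $|h_z|=1$, for each component
\[
{\cal D}X(z)=v(z),\qquad{\cal D}\phi(z)=O(A^{-1/2}),\qquad
\bar{\cal D}{\cal D}\phi(z)=O(A^{-1}).
\]
The second derivative of the action is
\[
\bar{\cal D}{\cal D}S=\frac1{2\pi^2A}\Big(M\!\int|\dot h_z|^2dt+
\iint_{s<t}\!J(t-s)\,|h_z(t)-h_z(s)|^2\sum_nn^2a_n\cos n(\theta_t-\theta_s)\,ds\,dt\Big).
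\]
By (\ref{mob}) it equals $|v(z)|^2+O(A^Cy^{-1/2})$. The error comes from the mass
term and from replacing $J(t)$ by $t^{-2}$. In differentiating $F$ we may replace
$h_z$ by $h_z-1$, by rotation invariance. As $|h_z(t)-1|=2y/|t-z|$, this gives
$\lambda\bar{\cal D}{\cal D}F=O(A^2(y/Y)\ln(Y/y))=o(1)$.

Put $S'=S-\lambda F$. For a real test function $\psi(\phi(z))$ and a real test
vector field $e(\phi(z))$, integration by parts gives
\[
0\le\av{|e\cdot X-\psi\bar{\cal D}S'|^2}'=
\av{e\cdot\Xi e}'-2\,\mathrm{Re}\av{{\cal D}(\psi\,e\cdot X)}'
+\av{\psi^2\bar{\cal D}{\cal D}S'+\bar{\cal D}{\cal D}\psi^2}' .
\]
Consequently
$[e\cdot\Xi e]_\tau\ge[2\psi\,e\cdot v-\psi^2|v|^2]_\tau-o(1)$. This inequality
passes to the limit, in case (I) by Lemma 1. Localizing $e$ and $\psi$ with a
common cutoff, we find $e\cdot\Xi e\ge2\psi\,e\cdot v-\psi^2|v|^2$ almost
everywhere, for all constant $e$ and $\psi$. Maximizing over $\psi$ gives the
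lower inequality in (\ref{flow}). $\Box$

\section{}

We now prove that $E_C^*\ge e^{-\pi^2A-o(A)}$. We first show that the friction
has disappeared at the time scale $y(1)$, and then insert phase slips at that
scale.

\medskip
{\it 1. The friction disappears.} We use case (I) of Lemma 2. Let $\chi$ be
smooth and convex, zero on $(-\infty,0]$ and positive elsewhere. Put
$f=\chi(|\phi_{\le N}|^2+\tau-1-\tau_0)$, which vanishes for $\tau\le\tau_0$.
Wherever $\chi'\ne0$ we have $|v|^2\ge|\phi|^2\ge\tau_0$. The lower inequality in
(\ref{flow}) gives
\[
\partial_\tau f-\tfrac12\Xi:D^2f\le\chi'\Big(1-\frac{|v_{\le N}|^2}{|v|^2}\Big)
\le\frac C{\tau_0}\,|v_{>N}|^2 .
\]
Integrate up to $\tau=1$ and let $N\to\infty$, using Lemma 1. We find that
$|\phi|^2\le\tau_0$ almost surely under $\nu_1$. As $\tau_0$ is arbitrary,
$\nu_1$ is concentrated at $\phi=0$. By Lemma 1 again,
$\av{|v(iy(1))|^2}\to0$, and then (\ref{Zc}) gives
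\begin{equation}
g(y(1))=o(A).
\label{gsmall}
\end{equation}

\medskip
{\it 2. Phase slips.} Let $T>0$ and $t_0=\eta\,y(1)$. Place
${\cal N}=\lfloor1/Tt_0\rfloor$ consecutive intervals of length $t_0$ on the time
circle. Let $h_i$ rise linearly by $2\pi$ across interval $i$ and be constant
elsewhere. Define
\[
\Delta_i^\pm=S[\theta\pm h_i]-S[\theta],\qquad r_i^\pm=\min(1,e^{-\Delta_i^\pm}),
\qquad p=\av{r_i^+},\qquad{\cal R}=\sum_i(r_i^--r_i^+).
\]
Changing variables $\theta\to\theta+h_i$ shows that, for any functional $G$,
\begin{equation}
\av{G{\cal R}}=\sum_i\big\langle r_i^+\,(G[\theta+h_i]-G[\theta])\big\rangle .
\label{balance}
\end{equation}
The choice $G=m$ gives $\av{m{\cal R}}={\cal N}p$.

Next choose $G={\cal R}$. The shift $h_i$ changes $r_j^\pm$ by at most 1. If
intervals $i$ and $j$ are neither equal nor adjacent, it changes $\Delta_j^\pm$
only through pairs of times with one time in each interval. That change is at
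most $4A\int_i\int_jJ_T$, and its sum over $j$ is at most $8A$. Since
$\min(1,e^{-\Delta})$ has Lipschitz constant 1, Eq.~(\ref{balance}) gives
$\av{{\cal R}^2}\le CA\,{\cal N}p$. By the Schwarz inequality,
\begin{equation}
\av{m^2}\ge\frac{{\cal N}p}{CA}.
\label{mlow}
\end{equation}

To bound $p$, write $\Delta=\Delta_i^+$ and note that $\av{e^{-\Delta}}=1$. Then
\[
e^{-\av\Delta}\le\av{e^{-\Delta/2}}^2
\le\av{\min(1,e^{-\Delta})}\av{\max(1,e^{-\Delta})}\le2p .
\]
Terms of $\Delta$ that are odd in $\theta$ average to zero. Using $c_n\ge0$ and
$1-\cos n\alpha\le n^2(1-\cos\alpha)$, we obtain for $T\to0$
\[
\av\Delta\le\frac{2\pi^2M}{t_0}
+C\int_0^\infty g(t)\min\Big(\frac1{t_0},\frac{t_0}{t^2}\Big)dt
\le o(1)+C\Big(\frac{\eta\,y(1)}{t_0}+2g(y(1))\Big).
\]
This is $o(A)$ by (\ref{gsmall}). Equation (\ref{mlow}) now gives
$E_C^*\ge e^{-o(A)}/t_0=e^{-\pi^2A-o(A)}$.

\section{}

It remains to prove that $E_C^*\le e^{-\pi^2A+o(A)}$. We reduce the problem to
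finitely many harmonics, show that the averaged path follows the shrinking curve
with overwhelming probability, bound the probability of a slip at each scale, and
add up the slips.

\medskip
{\it 1. Removing harmonics.} At $T>0$ the variance $\av{m^2}$ is nonincreasing in
each $a_n$. To see this we use Ginibre's duplication~\cite{Gin}. Take two
independent copies $\theta,\theta'$, lifted to the real line and started at zero,
and put $\theta^\pm=(\theta\pm\theta')/2$ and $m^\pm=m\pm m'$. Under the kinetic
term alone, $\theta^+$ and $\theta^-$ are independent and identically
distributed, given the common parity of $m^\pm$. Writing
$\theta_{ts}=\theta_t-\theta_s$, we have
\[
\cos n\theta_{ts}+\cos n\theta'_{ts}=2\cos n\theta^+_{ts}\cos n\theta^-_{ts},\qquad
\mathrm{Cov}(m^2,\cos n\theta_{ts})=
-\av{m^+\sin n\theta^+_{ts}\;m^-\sin n\theta^-_{ts}} .
\]
Expanding the interaction weight turns the last average into a sum of squares.
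Hence $\partial\av{m^2}/\partial a_n=\iint J_T\,\mathrm{Cov}\le0$.

By (i) and (ii), $\sum k_n=1$. For large $A$ we may replace $a_n$ by
$(1-\varepsilon)Ak_n$ for $n\le N$, and by zero for $n>N$. This lowers $A$ by an
arbitrarily small fraction. It therefore suffices to treat finitely many
harmonics with fixed ratios $a_n/A=k_n>0$, among them $n=1$. We do so from now
on, and (\ref{W}) applies.

\medskip
{\it 2. The shrinking curve.} For $\tau<1$ define $\rho=\rho(\tau)\in(0,1]$ and
the curve $\Gamma_\tau$ by
\[
\sum_nk_n\rho^{2n^2}=1-\tau,\qquad
\Gamma_\tau=\big\{\phi_n=\sqrt{k_n}\,\rho^{n^2}e^{in\Theta},\ 0\le\Theta<2\pi\big\}.
\]
With $Z_n=\phi_n/\sqrt{k_n}$, put
\[
u(\tau,\phi)=(|Z_1|^2-\rho^2)^2+\sum_{n>1}\big|Z_n-\rho^{n^2-n}Z_1^n\big|^2 .
\]
This function is rotation invariant. For $\tau\le1-\varepsilon$ it is comparable
on $\cal K$ to the squared distance from $\Gamma_\tau$, and its Hessian on
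$\Gamma_\tau$ is positive definite in the normal directions. The use of a squared
distance is borrowed from the theory of curvature flows in higher
codimension~\cite{AS}.

{\it Lemma 3. Define $F$ by (\ref{F}) with $u=u(\tau_1,\cdot)$, and fix
$\delta>0$. For large $A$, uniformly in $\tau_1\le1-\varepsilon$ and
$Y\ge e^{\varepsilon A}y(\tau_1)$, we have
$\Prob(F\ge\delta)\le e^{-\delta A^2/2}$.}

{\it Proof.} We use case (II) of Lemma 2. By (\ref{W}), the form
$Q=A\int w(x)|\phi(x)-\phi(x+i)|^2dx$ has $\tr Q\le C$ and $\|Q\|\le C/Y$.
Equation (\ref{GD}) and Jensen's inequality give $\av Q'\le C+CA^2/Y$. As
$\phi(x)\in\Gamma_0$, the measure $\nu_0$ is supported on $\Gamma_0$.

Where $v\ne0$, the two inequalities in (\ref{flow}) force
$\Xi=v\otimes v/|v|^2+\Xi_\perp$, with $\Xi_\perp\ge0$ and $\Xi_\perp v=0$. Near
$\Gamma_\tau$ the Hessian of $u$ is positive on the subspace orthogonal to $v$,
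so $\Xi_\perp:D^2u\ge0$ there. Differentiating the rotation invariance of $u$
twice gives $(v\otimes v):D^2u=\sum n^2\phi_n\cdot\partial u/\partial\phi_n$.
Thus, near $\Gamma_\tau$,
\[
\partial_\tau u-\tfrac12\Xi:D^2u\le\partial_\tau u
-\sum_n\frac{n^2\phi_n}{2|v|^2}\cdot\frac{\partial u}{\partial\phi_n}.
\]
The right side is the derivative of $u$ along the flow
$d\phi_n/d\tau=-n^2\phi_n/2|v|^2$, which carries the curves $\Gamma_\tau$ into
one another. It is a sum of products of two factors that vanish on $\Gamma_\tau$,
so it is at most $Cu$. Away from $\Gamma_\tau$ the left side is bounded and
$u\ge c$, so the bound $Cu$ holds there as well.

Gronwall's inequality now gives $\int u\,d\nu_\tau=0$ for all $\tau\le\tau_1$.
Hence $\av F'=[u]_{\tau_1}\to0$. The convergence is uniform in $\lambda$,
$\tau_1$ and $Y$, since we may start from any sequence of these parameters.
Therefore $\ln\av{e^{A^2F}}=\int_0^{A^2}\av F'd\lambda=o(A^2)$, and Markov's
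inequality completes the proof. $\Box$

\medskip
{\it 3. The cost of a slip.} A slip is signalled by a zero of $Z_1$. The other
harmonics need not vanish at that point, but each of them still contributes its
full weight to the action.

{\it Lemma 4. Let $\zeta$ be a function on the circle with $|\zeta|=1$, finite
energy and zero mean. Then ${\cal E}(\zeta^n)\ge1$ for every $n\ge1$.}

{\it Proof.} For $n=1$ we have
${\cal E}(\zeta)\ge\sum_{j\ne0}|\hat\zeta_j|^2=1$. For general $n$, let $U$ be
the harmonic extension of $\zeta^n$ to the disk, so that
$2\pi{\cal E}(\zeta^n)=\int|\nabla U|^2$. If $U$ has a zero, we move it to the
center, which leaves (\ref{E}) unchanged, and apply the case $n=1$.

Otherwise $U=|U|e^{i\alpha}$ with a smooth phase $\alpha$. The function
$V=|U|e^{i\alpha/n}$ obeys $|\nabla V|\le|\nabla U|$, and its boundary value
$\xi$ obeys $\xi^n=\zeta^n$. The product $\xi\bar\zeta$ belongs to $H^{1/2}$ and
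takes finitely many values. Such a function is constant, since $H^{1/2}$
functions on the circle have vanishing mean oscillation and hence connected
essential range~\cite{BN}. By the Dirichlet principle,
$1\le{\cal E}(\zeta)={\cal E}(\xi)\le{\cal E}(\zeta^n)$. $\Box$

We need a stable form of this statement. For each $\varepsilon>0$ there is
$\delta>0$ such that, for all $\tau\le1-\varepsilon$ and all vector functions $q$
on the circle,
\begin{equation}
\|\mathrm{dist}(q,\Gamma_\tau)\|_{L^2}\le2\delta,\quad
|\text{mean of the first entry of }q|\le2\delta
\quad\Longrightarrow\quad{\cal E}(q)\ge1-\tau-\varepsilon .
\label{stable}
\end{equation}
Otherwise a sequence of counterexamples with $\delta\to0$ would be bounded in
$H^{1/2}$, and a subsequence would converge in $L^2$. The limit has entries
$\sqrt{k_n}\rho^{n^2}\zeta^n$, with $\zeta$ as in Lemma 4. Its energy is at least
$\sum k_n\rho^{2n^2}=1-\tau$, which contradicts the lower semicontinuity of
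$\cal E$. We take $\delta\le1/2$ and put
$\Pi(y)=\Prob(|Z_1(iy)|\le\delta)$.

{\it Lemma 5. Fix $y_0>0$. For large $A$,}
\begin{align}
\Pi(y)&\le\max(1,y)\,e^{-\pi^2A(1-3\varepsilon)},&& y_0\le y\le y(1-\varepsilon),
\label{LD}\\
\Pi(y)&\le Ce^{-cA/\sqrt y},&& y\le1 .
\label{small}
\end{align}
{\it The second bound also holds at $T>0$, and its constants do not depend on
$y_0$.}

{\it Proof.} Let $z=iy$. For (\ref{small}), take
$Q=A\int P_z|\phi(t)-\phi(z)|^2dt$. On the event in question
$Q\ge\frac34k_1A$, while
$\|Q\|\le\tr Q\le C\int d\omega\,(1-e^{-2y|\omega|})/(|\omega|+\omega^2)
\le C\sqrt y$. The Matsubara sum is bounded by this integral. Now apply
(\ref{GD}) with $\kappa=c/\sqrt y$.

For (\ref{LD}), choose $\varepsilon'>0$ small compared with $\delta^2$. If
$e^{-\varepsilon'A}y\ge1$, put $y'=y(\tau_1)=e^{-\varepsilon'A}y$. Otherwise put
$y'=0$ and $\tau_1=0$. Let $\psi(t)=\phi(t+iy')$, take its Fourier coefficients
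with respect to $z$, and let $q$ be its part with $|j|\le K$. Since
${\cal E}(q)\le{\cal E}(\psi)\le{\cal E}(\phi)$, Eq.~(\ref{W}) gives the following
inequality between quadratic forms:
\begin{equation}
\pi^2A\,{\cal E}(q)\le\pi^2A\,{\cal E}(\psi)\le(1+o(1))S .
\label{forms}
\end{equation}
We exclude two unlikely events.
\begin{enumerate}
\item The event $\int P_z\,\mathrm{dist}^2(\psi,\Gamma_{\tau_1})\,dt>\delta^2$.
It is empty if $y'=0$. Otherwise take $Y=By$ with a large constant $B$. Times
$|t|>Y$ contribute at most $4/B$ to the integral, and $P_z\le C_Bw$ for
$|t|\le Y$. By Lemma 3, used with $\varepsilon'$, the probability is at most
$e^{-cA^2}$.
\item The event $Q>\delta^2A$, where $Q=A\sum_{|j|>K}|\hat\psi_j|^2$. Here
$\|Q\|\le C/K$ by (\ref{forms}). Including all $j\ne0$ gives
\[
\tr Q\le C\int d\omega\,
\frac{e^{-2y'|\omega|}(1-e^{-2y|\omega|})}{|\omega|+\omega^2}\le C(1+\varepsilon'A).
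\]
By (\ref{GD}) with $\kappa=cK$, the probability is at most $e^{-2\pi^2A}$ once
$K$ is a large enough constant.
\end{enumerate}
The mean of $q$ is $\phi(z+iy')=\phi(z)+o(1)$. Outside the two events, therefore,
$|Z_1(z)|\le\delta$ implies ${\cal E}(q)\ge1-\tau_1-\varepsilon$ by
(\ref{stable}). The form $\pi^2A\,{\cal E}(q)$ has bounded rank, and its norm is
at most $\frac12+o(1)$ by (\ref{forms}). Equation (\ref{GD}) with
$\kappa=1-\varepsilon$ gives
\[
\Pi(y)\le Ce^{-(1-\varepsilon)\pi^2A(1-\tau_1-\varepsilon)}+2e^{-2\pi^2A}.
\]
Since $e^{\pi^2A\tau_1}\le\max(1,y)$, this implies (\ref{LD}). $\Box$

\medskip
{\it 4. Adding up the slips.} We return to $T>0$. Choose a smooth even
probability density $\tilde P$, supported in some $[-B,B]$, whose $L^1$ distance
from $P_i$ is at most $\delta/2$. Put
$\tilde Z(x,y)=\int\tilde P(s)e^{i\theta_{x+ys}}ds$. Then
$|\tilde Z-Z_1|\le\delta/2$ and $|\nabla\tilde Z|\le C/y$.

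Let $\Omega=\chi(|\tilde Z|)\,d\arg\tilde Z$, where now $\chi$ is smooth,
vanishes near zero, and equals 1 for $|\tilde Z|\ge\delta/2$. The path is
continuous, so for small enough $y$ the integral of $\Omega$ around the time
circle is $2\pi m$. Stokes' theorem on the cylinder
$0<y<y_*=y(1-\varepsilon)$ gives
\[
2\pi m=\int_0^{1/T}j(x)\,dx+\int_0^{y_*}dy\int_0^{1/T}n_y(x)\,dx ,
\]
where $|j|\le C/y_*$ and $|n_y|\le C/y^2$. Moreover $n_y(x)=0$ unless
$|Z_1(x+iy)|\le\delta$.

The vortex density $n_y(x)$ is real, depends only on the path within a time $By$
of $x$, and changes sign under time reversal. Reflection positivity about the
midpoint of $x$ and $x'$ therefore gives $\av{n_y(x)n_y(x')}\le0$ whenever their
distance on the circle exceeds $2By$. Consequently
\[
T\Big\langle\Big(\int n_y\,dx\Big)^2\Big\rangle\le4By\,\av{n_y^2}\le C\,\Pi(y)/y^3 .
\]
In the same way $T\av{(\int j\,dx)^2}\le C/y_*$. By Minkowski's inequality,
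\begin{equation}
\sqrt{T\av{m^2}}\le Cy_*^{-1/2}+C\int_0^{y_*}\sqrt{\Pi(y)/y^3}\;dy .
\label{sum}
\end{equation}

We may let $T\to0$ in this bound, because the event defining $\Pi(y)$ is closed
and (\ref{small}) is uniform in $T$. Choose $y_0$ so that
$c/\sqrt{y_0}\ge2\pi^2$ in (\ref{small}). The range $y<y_0$ then contributes at
most $Ce^{-\pi^2A/2}$ to (\ref{sum}). By (\ref{LD}), the remaining range
contributes at most $CA\,e^{-\pi^2A(1-3\varepsilon)/2}$. Thus
$E_C^*\le CA^2e^{-\pi^2A(1-3\varepsilon)}$. Since $\varepsilon$ is arbitrary,
this and Appendix B prove the theorem.

\section{}

Finally we apply the theorem to the two metallic environments mentioned in the
main text. For a quasi-one-dimensional conductor, GZ~\cite{GZR} use the potential
noise
\[
\av{|V_{\omega,k}|^2}=\frac{\omega\coth(\omega/2T)}{\sigma_1k^2}.
\]
On a ring $k=2\pi n/L$. We keep $1\le|n|\le L/2\pi l$ and cut off the spectrum by
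the factor $e^{-|\omega|/\omega_c}$. The mode $k=0$ does not depend on the
position of the particle and drops out. As in Ref.~\cite{GHZ}, the flux is fixed
and only the scalar potential fluctuates. The imaginary-time correlator of $V$ is
$J_T(t)\sum_k\cos kx/(\pi\sigma_1Lk^2)$. Averaging over $V$ gives (\ref{S}) with
\[
a_n=\frac{e^2L}{2\pi^3\sigma_1n^2},\qquad
A=(1+o(1))\,\frac{e^2L}{12\pi\sigma_1}.
\]
As $L\to\infty$ with all material parameters fixed, $k_n=6/\pi^2n^2$,
$\eta\propto L^2$ and $M\propto L^2$. Conditions (i)--(iii) hold, and
(\ref{main}) becomes (\ref{wire}).

The instanton action for the same ring is $(6/\pi^2)(L/L_0)\ln(L/l)$ to leading
order, and it does contain the cutoff. So does the GZ rate
$1/\tau_\varphi\sim(e^2/\sigma_1)\sqrt{D/\tau_e}$~\cite{GZ1}, where $D$ is the
diffusion constant and $\tau_e$ the elastic time. That rate gives
$\sqrt{D\tau_\varphi}\sim\sqrt{L_0l}$. For a wire with $N_{\rm ch}$ channels
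$L_0\sim N_{\rm ch}l$, which is of the order of the localization length. The
exact length is therefore larger than the GZ length by a factor of order
$\sqrt{N_{\rm ch}}$.

For a three-dimensional dirty metal~\cite{GHZ} one has
\[
\sum_na_n(1-\cos n\theta)=2\alpha\big[1-(1+4r^2\sin^2(\theta/2))^{-1/2}\big],
\]
where $r$ is the radius of the ring in units of $l$. The coefficients $a_n$ are
positive and decay exponentially. Their sum is the average of the right side over
the ring, so $A<2\alpha$. The theorem applies as $\alpha\to\infty$ at fixed $r$,
with a cutoff obeying (iii). It gives an exponent below $2\pi^2\alpha$ for every
$r$, whereas the instanton value of Ref.~\cite{GHZ} is $4\pi\alpha r$ for
$r\gg1$. The instanton formula thus fails at $T=0$ even in the limit of infinite
coupling.

\end{document}
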